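\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\LL}{\mathcal L}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{Weak coboundaries and the vectorial Ma\~n\'e lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bochi and Delecroix found that the Ma\~n\'e lemma fails for vector valued
functions: over the doubling map of the circle, the function $z$ is not
cohomologous to a continuous function with values in its own rotation set, the
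fish. Bochi asked whether this becomes possible when uniform limits of
coboundaries are allowed. We show that it does. More generally, over any
topological dynamical system, a continuous function whose Birkhoff sums stay
within bounded distance of the multiples of a compact convex set $K$ is weakly
cohomologous to a function with values in $K$, provided $K$ is strictly convex
or a polytope. In the plane we find all the sets $K$ with this property. They
are the ones whose extreme points are all exposed.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Liv\v sic (1971), a H\"older function over a transitive
hyperbolic system $T:X\to X$ whose averages all vanish is a coboundary
$h\circ T-h$ (cf.\ \cite{livsic}). The counterpart for inequalities is known as
the Ma\~n\'e lemma: if all the averages are at most $b$, then the function is at
most $b$ after adding a continuous coboundary (cf.\ \cite{cg}, \cite{sav},
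\cite{clt}, \cite{bousch2}). Bousch \cite{bousch3} showed that a lower and an
upper bound can be achieved with the same coboundary. Thus a regular real valued
function is cohomologous to one which takes values in the interval of its
averages.

For a continuous function $f:X\to\R^d$ the interval is replaced by the
\emph{rotation set}
\begin{equation}\label{rotset}
R(f)=\Big\{\int f\,d\mu:\ \mu \text{ a $T$-invariant probability measure}\Big\},
\end{equation}
which is compact and convex. The basic example is the doubling map $T(z)=z^2$ of
the unit circle with $f(z)=z\in\mathbb C=\R^2$. Its rotation set is called
\emph{the fish}. Confirming observations in \cite{cg}, \cite{huntott} and
\cite{jenk}, Bousch \cite{bousch1} proved that the fish is strictly convex and
that its boundary points come exactly from the Sturmian measures.

In his 2018 ICM paper, Bochi \cite[Section 2]{bochi} asked when $f$ is
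cohomologous to a function with values in $R(f)$. He showed, in an argument found
jointly with Delecroix, that this already fails for the fish. Their obstruction is
a nonzero sum along a homoclinic orbit. The same kind of sum is used in
\cite{bj} to distinguish coboundaries from \emph{weak coboundaries}, the
continuous functions with zero integral against every invariant measure. Bochi
therefore posed the following problem: \emph{is $f(z)=z$ weakly cohomologous to a
function with values in the fish?}

Two earlier results come close. First, $f$ is always cohomologous to its Birkhoff
averages, and these take values in arbitrarily small neighborhoods of $R(f)$
(cf.\ \cite[Section 2]{bochi}). However, they have no reason to converge. Second,
for $d=1$ Morris \cite{morris} showed that a uniform bound on the excess of the
Birkhoff sums can replace the Ma\~n\'e lemma in one of its main applications, the
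subordination principle. We know of no earlier answer to the problem itself.

We solve it by averaging only the part of the function which sticks out of the
convex set. To do this we build an \emph{exchange map}. It moves two points by
small opposite amounts, so that each inherits from the other its position relative
to the nearby supporting hyperplanes. Exchanging a function with a long average
makes it almost as good as the average while barely changing it, and this step can
be repeated.

For Bochi's problem the conclusion reads:

\begin{theorem}\label{fish}
Let $T(z)=z^2$ on the unit circle $S^1$. There is a continuous function $g$ from
$S^1$ to the fish such that
\[
\int g\,d\mu=\int z\,d\mu
\]
for every $T$-invariant probability measure $\mu$.
\end{theorem}

Such a function detects all the extremal measures at once: for each boundary point
$r$ of the fish, the only invariant measure carried by $g^{-1}(r)$ is the Sturmian
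measure with barycenter $r$. It is never H\"older continuous, or even Dini
continuous (cf.\ Remark~\ref{modulus}).

The paper is arranged in the following way. Section~\ref{sect:prelim} introduces
our two hypotheses. The dynamical one is that $f$ has \emph{bounded deviation}
from a compact convex set $K$, meaning that the $n$-th Birkhoff sums of $f$ stay
within a fixed distance of $nK$. The geometric one is that $K$ is \emph{finitely
flat}. Strictly convex sets, polytopes and their finite intersections are finitely
flat. In Section~\ref{sect:exchange} we construct the exchange map of a finitely
flat set.

Section~\ref{sect:main} contains the main result, which needs neither
hyperbolicity nor invertibility:

\begin{theorem}\label{main}
Let $T$ be a continuous self-map of a compact metric space $X$, and let
$K\subset\R^d$ be a finitely flat compact convex set. If a continuous function
$f:X\to\R^d$ has bounded deviation from $K$, then there are continuous functions
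$h_k:X\to\R^d$ such that $f+h_k\circ T-h_k$ converges uniformly to a function with
values in $K$.
\end{theorem}

For hyperbolic systems the bound on the deviation comes for free, and we obtain a
weak Ma\~n\'e lemma in every dimension:

\begin{theorem}\label{holder}
Let $(X,T)$ be a transitive subshift of finite type, an expanding map of a closed
connected manifold, or a basic set of an Axiom A diffeomorphism. Let
$f:X\to\R^d$ be H\"older. If $R(f)$ is finitely flat, for instance strictly convex
or a polytope, then $f$ is weakly cohomologous to a continuous function with
values in $R(f)$.
\end{theorem}

Theorem~\ref{fish} is a special case. We also apply Theorem~\ref{main} to
homeomorphisms and geodesic flows of the two-torus.

Section~\ref{sect:obstr} deals with the role of the shape of $K$. Recall that a
point of $K$ is \emph{exposed} if it is the only maximizer on $K$ of some linear
function. In the plane we get a complete answer:

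\begin{theorem}\label{plane}
For a compact convex set $K\subset\R^2$ the following are equivalent:
\begin{itemize}
\item[$(i)$] Every extreme point of $K$ is exposed.
\item[$(ii)$] For every continuous self-map of a compact metric space, every
continuous function with bounded deviation from $K$ is weakly cohomologous to a
continuous function with values in $K$.
\end{itemize}
The implication $(ii)\Rightarrow(i)$ holds in $\R^d$ for all $d$.
\end{theorem}

Smoothness of $f$ does not make the geometric hypothesis superfluous:

\begin{theorem}\label{smooth}
Over the doubling map there is a $C^\infty$ function $f:S^1\to\R^2$ which is not
weakly cohomologous to any continuous function with values in $R(f)$.
\end{theorem}

For $d\ge3$ a gap remains between our sufficient condition and our necessary
condition, and we do not know the exact class of sets satisfying $(ii)$. The cone
over a disc is a natural case to try next. We also do not know the best modulus of
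continuity that can be achieved in Theorem~\ref{fish}.

\section{Preliminaries}\label{sect:prelim}
Here we fix notation and recall how a function with values in a convex set
behaves on the supports of extremal measures. We then discuss bounded deviation,
and finally define finitely flat sets and list examples.

\subsection{Coboundaries and faces}
Throughout, $X$ is a nonempty compact metric space and $T:X\to X$ is continuous.
Measures are Borel probability measures, convex sets are nonempty, and $|\cdot|$
is the Euclidean norm. For a function $u$ on $X$ set
\[
S_nu=\sum_{j=0}^{n-1}u\circ T^j,\qquad A_nu=\frac1nS_nu.
\]
We write $u\sim u'$, and call $u,u'$ \emph{cohomologous}, if $u-u'=h\circ T-h$
with $h$ continuous. For continuous $u$ we have $u\circ T\sim u$, and therefore
\begin{equation}\label{avg}
A_nu\sim u.
\end{equation}
Two continuous functions are \emph{weakly cohomologous} if they have the same
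integral against every invariant measure. A uniform limit of functions
cohomologous to $f$ is weakly cohomologous to $f$.

\begin{lemma}\label{faces}
Let $K\subset\R^d$ be compact and convex, and let $g:X\to K$ be continuous and
weakly cohomologous to $f$. Let $F$ be a face of $K$, for example an extreme
point, and let $\mu$ be invariant. Then $\int f\,d\mu\in F$ if and only if
$g(\supp\mu)\subset F$.
\end{lemma}

\begin{proof}
The point $\int f\,d\mu$ is the barycenter of $g_*\mu$, so it lies in the relative
interior of the convex hull of $g(\supp\mu)$. A face contains such a point exactly
when it contains the whole convex hull.
\end{proof}

\subsection{Bounded deviation}

\begin{definition}
A continuous function $f:X\to\R^d$ has \emph{bounded deviation} from a compact
convex set $K$ if there is $C>0$ such that
\begin{equation}\label{dev}
\dist\big(S_nf(x),\,nK\big)\le C\qquad\text{for all }x\in X,\ n\ge1.
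\end{equation}
\end{definition}

The next lemma is standard.

\begin{lemma}\label{closing}
Let $(X,T)$ be one of the systems in Theorem~\ref{holder} and let $f$ be H\"older.
Then $f$ has bounded deviation from $R(f)$.
\end{lemma}

\begin{proof}
Suppose first that $X$ is a transitive subshift of finite type, one-sided or
two-sided. There is $m$ such that, for all $x$ and $n$, some periodic point $p$ of
period $n'\in[n,n+m]$ agrees with $x$ in the coordinates $0,\dots,n-1$. Summing a
geometric series, $|S_nf(x)-S_nf(p)|$ is bounded independently of $x$ and $n$. The
point $r=A_{n'}f(p)$ lies in $R(f)$, and $|S_nf(p)-nr|\le2m\sup|f|$. This gives
(\ref{dev}).

By means of Markov partitions, the other systems are images of transitive
subshifts of finite type under H\"older semiconjugacies $\pi$
(cf.\ \cite{bowen}). For the doubling map, $\pi$ is the binary expansion. Since
$f\circ\pi$ is H\"older and $R(f\circ\pi)\subset R(f)$, the lemma follows.
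\end{proof}

\subsection{Finitely flat convex sets}\label{sect:flat}
Let $K\subset\R^d$ be compact and convex. A \emph{defining family} for $K$ is a
set $\LL$ of affine functions
\[
\ell(y)=\langle c_\ell,y\rangle-b_\ell,\qquad |c_\ell|=1,\qquad
\sup_{\ell\in\LL}|b_\ell|<\infty,
\]
such that $K=\{y:\ell(y)\le0\text{ for all }\ell\in\LL\}$. For $\gamma>0$ let
\begin{align*}
K_\gamma&=\{y\in\R^d:\ \ell(y)\le\gamma\text{ for all }\ell\in\LL\},\\
K_\gamma(\ell)&=\{y\in K_\gamma:\ \ell(y)\ge-\gamma\}.
\end{align*}
We call $K_\gamma(\ell)$ a \emph{cap}. The closed convex set $K_\gamma$ has the
same recession cone as $K$, so it is compact. Moreover
$\bigcap_{\gamma>0}K_\gamma=K$.

\begin{definition}\label{def:flat}
$K$ is \emph{finitely flat} if it has a defining family $\LL$ with the following
property. For every $\varepsilon>0$ there is $\gamma>0$ such that
$\diam K_\gamma(\ell)\le\varepsilon$ for all but finitely many $\ell\in\LL$.
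\end{definition}

\begin{proposition}\label{examples}
The following compact convex sets are finitely flat:
\begin{itemize}
\item[$(i)$] Polytopes.
\item[$(ii)$] Strictly convex sets, that is, sets which meet each supporting
hyperplane in one point. Here no exceptional $\ell$ is needed in
Definition~\ref{def:flat}.
\item[$(iii)$] Nonempty intersections of finitely many finitely flat sets.
\item[$(iv)$] Subsets of $\R^2$ whose extreme points are all exposed.
\end{itemize}
\end{proposition}

\begin{proof}
For $(i)$ take a finite defining family. For $(iii)$ take the union of the
defining families, which can only shrink the caps.

For the other two cases we use the following observation. Suppose
$\ell_k\in\LL$ and $\diam K_{1/k}(\ell_k)>\varepsilon$ for all $k$. By
compactness, a subsequence of $\ell_k$ converges to an affine function $\ell$ with
$|c_\ell|=1$ which is nonpositive on $K$ and vanishes at two points of $K$ at
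distance at least $\varepsilon$. This is impossible if $K$ is strictly convex, so
$(ii)$ holds with $\LL$ the family of all supporting functions.

In $(iv)$ we may assume by $(i)$ that $K$ has interior points. Call a boundary
point regular if only one supporting line passes through it. The supporting
functions at regular points form a defining family $\LL$
\cite[Theorem 18.8]{rock}. If the property in Definition~\ref{def:flat} fails, we
can choose the $\ell_k$ above to be distinct, and then their normals are distinct.
The limit $\ell$ vanishes on $K$ exactly along an edge $[p,q]$. The endpoints are
extreme, hence exposed, so each lies on a second supporting line. The unit outer
normals at $p$ and at $q$ therefore form two nondegenerate arcs, which adjoin
$c_\ell$ from opposite sides. Any unit vector $c\ne c_\ell$ close to $c_\ell$ is
interior to one of these arcs. Its supporting line meets $K$ only at $p$ or only
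at $q$, and neither point is regular. Thus the normals of $\LL$ do not accumulate
at $c_\ell$, a contradiction.
\end{proof}

\section{The exchange map}\label{sect:exchange}
This section is pure convex geometry, and it is the only place where finite
flatness is used. We fix a finitely flat set $K$ and a defining family $\LL$ as in
Definition~\ref{def:flat}.

\begin{theorem}\label{exchange}
For every $\varepsilon>0$ there are $\gamma>0$ and a continuous map
$E:K_\gamma\times K_\gamma\to K_\gamma$ such that, for all $u,w\in K_\gamma$:
\begin{itemize}
\item[$(i)$] $E(u,w)+E(w,u)=u+w$.
\item[$(ii)$] $|E(u,w)-u|\le\varepsilon$.
\item[$(iii)$] $\ell(E(u,w))\le\max\{\ell(w),-\gamma\}$ for all $\ell\in\LL$.
\end{itemize}
The number $\gamma$ can be taken arbitrarily small.
\end{theorem}

In words, $E(u,w)$ is close to $u$, but it satisfies every inequality of $\LL$ at
least as well as $w$ does, up to depth $\gamma$.

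\begin{proof}
Property $(iii)$ implies that $E$ takes values in $K_\gamma$, and it remains true
when $\gamma$ is decreased. We will set
\[
E(u,w)=u-\Psi(u-w),
\]
where $\Psi:\R^d\to\R^d$ is continuous and odd and $|\Psi|\le\varepsilon$. Then
$(i)$ and $(ii)$ are automatic, and only $(iii)$ has to be checked. We begin with
the strictly convex case, which is shorter and is enough for the fish.

\medskip
\noindent{\bf Step 1:} \emph{No exceptional inequalities.}
Suppose $\diam K_{\gamma_1}(\ell)\le\varepsilon$ for all $\ell\in\LL$. Let
\[
D=\varepsilon+\diam K_{\gamma_1},\qquad
\gamma=\frac{\varepsilon\gamma_1}{2D},
\]
and let $\Psi$ be the nearest point projection onto the closed ball of radius
$\varepsilon$ about the origin. If $|u-w|\le\varepsilon$, then $E(u,w)=w$.
Otherwise
\[
E(u,w)=(1-t)u+tw,\qquad t=\frac{\varepsilon}{|u-w|}\in
\Big[\frac\varepsilon D,1\Big).
\]
This gives $(iii)$ when $\ell(u)\le\ell(w)$. Suppose $\ell(w)<\ell(u)$. The two
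points cannot both lie in $K_{\gamma_1}(\ell)$, so $\ell(w)<-\gamma_1$. Hence
$\ell(E(u,w))\le\gamma-t\gamma_1\le-\gamma$.

\medskip
\noindent{\bf Step 2:} \emph{Arbitrary finitely flat sets.}
Let $\delta=\varepsilon/(2d)$. Choose $\gamma_1>0$ and a finite set
$\LL_0\subset\LL$ such that $\diam K_{\gamma_1}(\ell)\le\delta$ for
$\ell\notin\LL_0$. Put
\[
D=1+\diam K_{\gamma_1},\qquad \eta=\min\Big\{1,\frac{\gamma_1}{16D}\Big\}.
\]
Cut the boundary of the cube $[-1,1]^d$ by the hyperplanes $c_\ell^\perp$,
$\ell\in\LL_0$, subdivide barycentrically many times, and take the cones over the
simplices. This gives a finite simplicial fan covering $\R^d$ and invariant under
$v\mapsto-v$. Each cone lies on one side of each of these hyperplanes, and we can
arrange that any two unit generators of the same cone are at distance at most
$\eta$.

Write a vector as $v=\sum_ja_je_j$, where $e_1,\dots,e_d$ are the unit generators
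of a maximal cone containing it and $a_j\ge0$. Define
\[
\Psi(v)=\sum_j\min\{a_j,2\delta\}\,e_j.
\]
The definitions agree on common faces of cones. So $\Psi$ is continuous and odd,
and $|\Psi|\le2d\delta=\varepsilon$. Since $\langle e_i,e_j\rangle\ge1/2$,
\begin{equation}\label{coeff}
\sum_ja_j\le2\langle v,e_1\rangle\le2|v|.
\end{equation}
Choose $\theta\in(0,\eta]$ not larger than any of the finitely many nonzero
numbers $|\langle c_\ell,e\rangle|$, where $\ell\in\LL_0$ and $e$ is a unit
generator of the fan. Set
\[
\gamma=\min\{\gamma_1/2,\ \delta\theta\}.
\]

Let $u,w\in K_\gamma$ and $\ell\in\LL$. Write
\[
v=u-w=\sum_ja_je_j,\qquad s_j=\langle c_\ell,e_j\rangle,\qquad
J=\{j:a_j>2\delta\}.
\]
Then
\begin{align}
\ell(E(u,w))&=\ell(w)+\sum_{j\in J}(a_j-2\delta)s_j\label{fromw}\\
&=\ell(u)-\sum_j\min\{a_j,2\delta\}s_j.\label{fromu}
\end{align}
There are two easy cases.
\begin{itemize}
\item[(a)] If $s_j\le0$ for all $j\in J$, in particular if $J$ is empty, then
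(\ref{fromw}) is at most $\ell(w)$.
\item[(b)] If $s_j\ge0$ for all $j$, and $s_j\ge\theta$ for some $j\in J$, then
(\ref{fromu}) is at most $\gamma-2\delta\theta\le-\gamma$.
\end{itemize}
For $\ell\in\LL_0$ one of them occurs, by the choice of the fan and of $\theta$.

Suppose that neither occurs. Then $\ell\notin\LL_0$ and $J$ is nonempty. Some
$s_j$ is positive, and some $s_i$ is less than $\theta\le\eta$. The numbers $s_j$
differ from each other by at most $\eta$, so $|s_j|\le2\eta$ for all $j$. By
(\ref{coeff}),
\begin{equation}\label{small}
|\ell(u)-\ell(w)|\le\sum_ja_j|s_j|\le4\eta D\le\frac{\gamma_1}4.
\end{equation}
As $J$ is nonempty, (\ref{coeff}) also gives $|u-w|>\delta$. Thus $u$ and $w$ do
not both lie in $K_{\gamma_1}(\ell)$, and $\min\{\ell(u),\ell(w)\}<-\gamma_1$.
Using (\ref{small}) twice, we get first $\ell(u)\le-3\gamma_1/4$ and then, from
(\ref{fromu}), $\ell(E(u,w))\le-\gamma_1/2\le-\gamma$. So $(iii)$ holds in all
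cases.
\end{proof}

\section{Cohomologous functions with values near a convex set}\label{sect:main}
Section~\ref{sect:trunc} contains a lemma on real valued functions: after a long
average, a bound on the Birkhoff sums survives truncation from below. In
Section~\ref{sect:step} we combine it with the exchange map to improve a given
function at the cost of a small uniform change. Iterating this proves
Theorem~\ref{main} in Section~\ref{sect:proof}. The applications are in
Sections~\ref{sect:fish} and~\ref{sect:torus}.

\subsection{Averaging and truncation}\label{sect:trunc}

\begin{lemma}\label{scalar}
Given $B,C,\gamma>0$, there is an integer $M\ge1$ with the following property. If
$\zeta:X\to[-B,B]$ satisfies $S_n\zeta\le C$ for all $n\ge1$, then
\[
A_M\zeta\le\gamma\qquad\text{and}\qquad
S_n\max\{A_M\zeta,-\gamma\}\le C\quad\text{for all }n\ge1.
\]
\end{lemma}

\begin{proof}
Choose integers $m\ge2C/\gamma$ and $M\ge\max\{C/\gamma,\,4Bm/\gamma\}$, and let
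$y=A_M\zeta$. Then $y\le C/M\le\gamma$ and
\begin{equation}\label{slow}
S_ny=A_M(S_n\zeta)\le C,\qquad
|y\circ T-y|\le\frac{2B}M\le\frac{\gamma}{2m}.
\end{equation}
Fix $x$, and write $y_t=y(T^tx)$ and $\bar y_t=\max\{y_t,-\gamma\}$. Call a time
$t$ \emph{low} if $y_t<-\gamma$. On an interval without low times $\bar y_t=y_t$,
so the sum of the $\bar y_t$ is at most $C$. If $t$ is low, then by (\ref{slow})
we have $\bar y_{t+j}\le-\gamma/2$ for $0\le j<m$.

Divide $\{0,\dots,n-1\}$ into blocks from left to right. A block consists of a
possibly empty run of times which are not low, followed by $m$ consecutive times
starting with a low one. Only the last block can be incomplete. A complete block
contributes at most $C-m\gamma/2\le0$ to $\sum_t\bar y_t$, and an incomplete block
contributes at most $C$.
\end{proof}

\subsection{Improving an approximate solution}\label{sect:step}
Let $K$ and $\LL$ be as in Section~\ref{sect:exchange}, and let $f$ satisfy
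(\ref{dev}) with constant $C$. The following condition is what we carry through
the iteration.

\begin{definition}
A continuous function $u:X\to\R^d$ is \emph{$\gamma$-good} if $u\sim f$,
$u(X)\subset K_\gamma$ and
\begin{equation}\label{good}
S_n\max\{\ell\circ u,-\gamma\}\le C\qquad\text{for all }\ell\in\LL,\ n\ge1.
\end{equation}
\end{definition}

The truncation in (\ref{good}) is the essential point. It says that the times when
$u$ violates an inequality can be paid for using only depth $\gamma$ at the other
times.

\begin{lemma}\label{start}
For every $\gamma>0$ there is a $\gamma$-good function.
\end{lemma}

\begin{proof}
Each $\ell\in\LL$ is affine, $1$-Lipschitz and nonpositive on $K$. Hence
\[
S_n(\ell\circ f)=n\,\ell(A_nf)\le n\dist(A_nf,K)\le C.
\]
The functions $\ell\circ f$ are bounded uniformly in $\ell$, so
Lemma~\ref{scalar} applies to all of them with the same $M$. Since
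$\ell\circ A_Mf=A_M(\ell\circ f)$, the function $A_Mf$ is $\gamma$-good.
\end{proof}

\begin{proposition}\label{step}
Let $\varepsilon$ and $\gamma$ be as in Theorem~\ref{exchange}, and let $u$ be
$\gamma$-good. For every $\gamma'>0$ there is a $\gamma'$-good function $u'$ with
$\sup|u'-u|\le2\varepsilon$.
\end{proposition}

\begin{proof}
For $\ell\in\LL$ let $\zeta_\ell=\max\{\ell\circ u,-\gamma\}$. This function takes
values in $[-\gamma,\gamma]$ and satisfies $S_n\zeta_\ell\le C$. Let $M$ be given
by Lemma~\ref{scalar} for the numbers $\gamma,C,\gamma'$. Define continuous
functions $w_j:X\to K_\gamma$ by
\[
w_0=A_Mu,\qquad w_{j+1}=A_M\big(E(w_j,u)\big).
\]
Here $E(w_j,u)$ is the function $x\mapsto E(w_j(x),u(x))$, and we have used that
$K_\gamma$ is convex. Choose $N\ge1$ with $\diam K_\gamma\le(N+1)\varepsilon$, and
set
\begin{equation}\label{uprime}
u'=\frac1{N+1}\Big(w_N+\sum_{j=0}^{N-1}E(u,w_j)\Big).
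\end{equation}
By Theorem~\ref{exchange}$(ii)$, $|u'-u|\le2\varepsilon$.

Next we check the cohomology class. By Theorem~\ref{exchange}$(i)$ and
(\ref{avg}),
\[
E(u,w_j)=u+w_j-E(w_j,u)\sim u+w_j-w_{j+1}.
\]
The sum in (\ref{uprime}) telescopes, and $(N+1)u'\sim Nu+w_0\sim(N+1)u$. Thus
$u'\sim f$.

Finally we check the inequalities. We have $\ell\circ u\le\zeta_\ell$ and, by
Theorem~\ref{exchange}$(iii)$, $\ell\circ E(w_j,u)\le\zeta_\ell$. Averaging gives
\[
\ell\circ w_j\le A_M\zeta_\ell\qquad\text{for all }j\ge0.
\]
Now apply Theorem~\ref{exchange}$(iii)$ with the arguments in the other order.
Since $A_M\zeta_\ell\ge-\gamma$,
\[
\ell\circ E(u,w_j)\le\max\{\ell\circ w_j,-\gamma\}\le A_M\zeta_\ell.
\]
The function $u'$ is a convex combination of these terms, so
$\ell\circ u'\le A_M\zeta_\ell$ for all $\ell\in\LL$. By the choice of $M$ it
follows that $\ell\circ u'\le\gamma'$ and
$S_n\max\{\ell\circ u',-\gamma'\}\le C$.
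\end{proof}

\begin{remark}
If we had a continuous solution of $w=A_M(E(w,u))$, we could simply take
$u'=E(u,w)$. Formula (\ref{uprime}) avoids this equation by the familiar device of
averaging the iterates. The leftover term $w_N$ satisfies the same inequalities as
the others, so it causes no error.
\end{remark}

\subsection{Proof of Theorem~\ref{main}}\label{sect:proof}
For $k\ge1$ let $\gamma_k\le2^{-k}$ be given by Theorem~\ref{exchange} for
$\varepsilon=2^{-k}$. By Lemma~\ref{start} there is a $\gamma_1$-good function
$u_1$. Proposition~\ref{step} gives inductively $\gamma_k$-good functions $u_k$
with
\[
\sup|u_{k+1}-u_k|\le2^{1-k}.
\]
They converge uniformly to a continuous function $g$. Each $u_k$ has the form
$f+h_k\circ T-h_k$. For every $\ell\in\LL$ we have $\ell\circ u_k\le\gamma_k$,
hence $\ell\circ g\le0$. So $g$ takes values in $K$. \qed

\subsection{Hyperbolic systems and the fish}\label{sect:fish}

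\begin{proof}[Proof of Theorem~\ref{holder}]
By Lemma~\ref{closing}, Theorem~\ref{main} applies with $K=R(f)$.
\end{proof}

We use the following theorem of Bousch \cite{bousch1}. For the doubling map and
each $c\ne0$, exactly one invariant measure maximizes
$\int\langle c,z\rangle\,d\mu$, and the measures which arise in this way are
exactly the Sturmian measures. In particular the fish is strictly convex.

\begin{proof}[Proof of Theorem~\ref{fish}]
The fish is finitely flat by Proposition~\ref{examples}$(ii)$, and $f(z)=z$ is
Lipschitz. Apply Theorem~\ref{holder}.
\end{proof}

The statement about the level sets $g^{-1}(r)$ made in the introduction follows
from Lemma~\ref{faces} and the uniqueness in Bousch's theorem.

\begin{remark}\label{modulus}
The orbits used by Bochi and Delecroix in \cite[Section 2]{bochi} also limit the
regularity of any $g$ as in Theorem~\ref{fish}. For $n\ge2$ the orbit of
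$z_n=\exp(2\pi i/(2^n-1))$ is Sturmian of period $n$. By Lemma~\ref{faces},
$g(z_n)$ is the barycenter of this orbit, while $g(1)=1$. The point $T^{n-1}z_n$
has negative real part. Therefore
\[
|g(z_n)-g(1)|\ge\frac1n,\qquad |z_n-1|\le4\pi\,2^{-n}.
\]
The modulus of continuity of $g$ is thus at least of the order of $1/\log(1/t)$,
and $g$ is not Dini continuous.
\end{remark}

\subsection{Two applications on the torus}\label{sect:torus}
Let $T$ be a homeomorphism of $\R^2/\Z^2$ isotopic to the identity, with a lift
$\tilde T$. The displacement $f(x)=\tilde T(\tilde x)-\tilde x$ is a continuous
function on the torus, and $R(f)$ is the rotation set of $\tilde T$
(cf.\ \cite{mz}).

\begin{corollary}
If $R(f)$ has nonempty interior and all its extreme points are exposed, then the
displacement is weakly cohomologous to a continuous function with values in
$R(f)$.
\end{corollary}

\begin{proof}
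Le Calvez and Tal \cite[Theorem D]{lt} proved that, when the rotation set has
nonempty interior, $\dist(\tilde T^n(\tilde x)-\tilde x,\,nR(f))$ is bounded
independently of $\tilde x$ and $n$. This is (\ref{dev}). Apply
Proposition~\ref{examples}$(iv)$ and Theorem~\ref{main}.
\end{proof}

Now give $\R^2/\Z^2$ a smooth Riemannian metric, and let $\rho$ be the lifted
distance on $\R^2$. The stable norm is $\|v\|_s=\lim_{t\to\infty}\rho(0,tv)/t$. Its
unit ball $K$ is strictly convex (cf.\ \cite{bangert1}, \cite{bangert2}). We
regard tangent vectors to the torus as elements of $\R^2$.

\begin{corollary}
There is a continuous function $g$ from the unit tangent bundle to $K$ such that
$\int g(\xi)\,d\mu(\xi)=\int\xi\,d\mu(\xi)$ for every measure $\mu$ invariant under
the geodesic flow.
\end{corollary}

\begin{proof}
Let $T$ be the time one map of the flow, and let $f(\xi)$ be the displacement in
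$\R^2$ along the geodesic of length one starting at $\xi$. Then
$\int f\,d\mu=\int\xi\,d\mu$ for flow invariant $\mu$. The triangle inequality
gives $\|v\|_s\le\rho(x,x+v)$ for $v\in\Z^2$, and so
$\|v\|_s\le\rho(x,x+v)+C_0$ for all $x,v\in\R^2$ and some constant $C_0$. Hence
$\|S_nf\|_s\le n+C_0$. Thus $f$ has bounded deviation from $K$, and
Theorem~\ref{main} applies.
\end{proof}

\section{Extreme points which are not exposed are obstructions}\label{sect:obstr}
By Lemma~\ref{faces}, a solution $g$ is constant on the support of any measure
whose average is an extreme point. As in the argument of Bochi and Delecroix, we
play these forced values against the continuity of $g$. We first do this for an
arbitrary convex set with an extreme point which is not exposed, and then over the
doubling map.

\begin{proposition}\label{nonexposed}
Let $K\subset\R^d$ be a compact convex set with an extreme point which is not
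exposed. Then there are a system $(X,T)$ and a continuous function $f$ with
bounded deviation from $K$ which is not weakly cohomologous to any continuous
function with values in $K$.
\end{proposition}

\begin{proof}
After a translation the extreme point is $0$. Let
\[
\mathcal N=\{c:\langle c,y\rangle\le0\text{ for all }y\in K\}
\]
be the normal cone at $0$, and take $c$ in its relative interior. Since $0$ is not
exposed, there is $q\in K\setminus\{0\}$ with $\langle c,q\rangle=0$. The linear
function $\langle\cdot,q\rangle$ is nonpositive on $\mathcal N$ and vanishes at a
relative interior point, so it vanishes on $\mathcal N$. Thus $-q$ lies in the
polar cone of $\mathcal N$, which is the closure of the cone generated by $K$. By
convexity, $\dist(-sq,K)=o(s)$ as $s\downarrow0$. For each $k\ge1$ choose an
integer $m_k\ge1$ such that
\begin{equation}\label{tangent}
\dist(-sq,K)\le\frac sk\qquad\text{for }0\le s\le\frac1{m_k}.
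\end{equation}

Let $T$ be the shift on sequences $(x_0,x_1,\dots)$ with entries in $[-1,1]$, with
the product topology. Let $p_k$ be the periodic sequence whose period consists of
$k$ entries equal to $1$ followed by $km_k$ entries equal to $-1/m_k$. Let $X$ be
the closure of the union of the orbits of the $p_k$, and set $f(x)=x_0q$.

The entries of a period of $p_k$ add up to zero. So the sum $t$ of any $n$
consecutive entries of $p_k$ satisfies
\[
-\min\{k,\,n/m_k\}\le t\le n.
\]
If $t\ge0$, then $tq\in nK$. If $t<0$, then (\ref{tangent}) with $s=|t|/n$ gives
$\dist(tq,nK)\le|t|/k\le1$. Hence (\ref{dev}) holds with $C=1$ on the orbits of
the $p_k$, and by continuity on all of $X$.

Suppose $g:X\to K$ is continuous and weakly cohomologous to $f$. The average of
$f$ over the orbit of $p_k$ is the extreme point $0$, so $g(p_k)=0$ by
Lemma~\ref{faces}. The points $p_k$ converge to the fixed point $p=(1,1,\dots)$,
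and therefore $g(p)=0$. But the Dirac measure at $p$ is invariant, so
$g(p)=f(p)=q\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{plane}]
The implication $(i)\Rightarrow(ii)$ follows from
Proposition~\ref{examples}$(iv)$ and Theorem~\ref{main}. The converse, in every
dimension, is Proposition~\ref{nonexposed}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{smooth}]
Oxtoby \cite{oxtoby} constructed a minimal subshift on two symbols which is not
uniquely ergodic. Its one-sided version contains no eventually constant sequence,
so binary expansion embeds it in the circle. We obtain a minimal set
$Y\subset S^1$ for the doubling map which carries two distinct invariant measures.
Let $\varphi$ be a real trigonometric polynomial with different integrals against
these two measures. Let $\psi\ge0$ be a $C^\infty$ function whose zero set is $Y$,
and set $f=(\varphi,\psi)$.

The set $R(f)$ lies in the closed upper half-plane. The measures whose averages
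lie on the horizontal axis are exactly those carried by $Y$. These averages form a
segment $[a,b]\times\{0\}$ with $a<b$, and both endpoints are extreme points of
$R(f)$. By minimality, every invariant measure carried by $Y$ has support equal to
$Y$. If $g:S^1\to R(f)$ were continuous and weakly cohomologous to $f$, then
Lemma~\ref{faces} would give both $g=(a,0)$ and $g=(b,0)$ on $Y$.
\end{proof}

\begin{thebibliography}{C-L-T}

\bibitem[Ba1]{bangert1} V. Bangert. {\it Mather sets for twist maps and geodesics
on tori.} Dynamics Reported 1, 1--56 (1988).

\bibitem[Ba2]{bangert2} V. Bangert. {\it Minimal geodesics.} Ergodic Theory Dynam.
Systems 10, 263--286 (1990).

\bibitem[Boc]{bochi} J. Bochi. {\it Ergodic optimization of Birkhoff averages and
Lyapunov exponents.} Proceedings of the International Congress of Mathematicians,
Rio de Janeiro 2018, Vol. III. arXiv:1712.01612.

\bibitem[Bou1]{bousch1} T. Bousch. {\it Le poisson n'a pas d'ar\^etes.} Ann. Inst.
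H. Poincar\'e Probab. Statist. 36, 489--508 (2000).

\bibitem[Bou2]{bousch2} T. Bousch. {\it La condition de Walters.} Ann. Sci.
\'Ecole Norm. Sup. 34, 287--311 (2001).

\bibitem[Bou3]{bousch3} T. Bousch. {\it Un lemme de Ma\~n\'e bilat\'eral.} C. R.
Math. Acad. Sci. Paris 335, 533--536 (2002).

\bibitem[B-J]{bj} T. Bousch and O. Jenkinson. {\it Cohomology classes of
dynamically non-negative $C^k$ functions.} Invent. Math. 148, 207--217 (2002).

\bibitem[Bow]{bowen} R. Bowen. {\it Equilibrium states and the ergodic theory of
Anosov diffeomorphisms.} Lecture Notes in Math. 470, Springer (1975).

\bibitem[C-L-T]{clt} G. Contreras, A. Lopes and Ph. Thieullen. {\it Lyapunov
minimizing measures for expanding maps of the circle.} Ergodic Theory Dynam.
Systems 21, 1379--1409 (2001).

\bibitem[C-G]{cg} J.-P. Conze and Y. Guivarc'h. {\it Croissance des sommes
ergodiques et principe variationnel.} Unpublished manuscript (1993).

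\bibitem[H-O]{huntott} B. Hunt and E. Ott. {\it Optimal periodic orbits of chaotic
systems.} Phys. Rev. Lett. 76, 2254--2257 (1996).

\bibitem[J]{jenk} O. Jenkinson. {\it Frequency locking on the boundary of the
barycentre set.} Experiment. Math. 9, 309--317 (2000).

\bibitem[LC-T]{lt} P. Le Calvez and F. Tal. {\it Forcing theory for transverse
trajectories of surface homeomorphisms.} Invent. Math. 212, 619--729 (2018).

\bibitem[Li]{livsic} A. Liv\v sic. {\it Homology properties of $Y$-systems.} Math.
Notes 10, 758--763 (1971).

\bibitem[M-Z]{mz} M. Misiurewicz and K. Ziemian. {\it Rotation sets for maps of
tori.} J. London Math. Soc. 40, 490--506 (1989).

\bibitem[Mo]{morris} I. Morris. {\it A sufficient condition for the subordination
principle in ergodic optimization.} Bull. London Math. Soc. 39, 214--220 (2007).

\bibitem[Ox]{oxtoby} J. Oxtoby. {\it Ergodic sets.} Bull. Amer. Math. Soc. 58,
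116--136 (1952).

\bibitem[Ro]{rock} R. T. Rockafellar. {\it Convex analysis.} Princeton University
Press (1970).

\bibitem[Sa]{sav} S. Savchenko. {\it Cohomological inequalities for finite
topological Markov chains.} Funct. Anal. Appl. 33, 236--238 (1999).

\end{thebibliography}
\end{document}
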